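\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\aug}{\mathfrak{I}}
\newcommand{\spinc}{{\rm Spin}$^c$}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
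\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[The $Y_k$--classification of closed $3$--manifolds]
{Arithmetic groups and the $Y_k$--classification of closed three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which decides, for every $k$, whether two closed oriented three--manifolds, with or without complex spin structure, are $Y_k$--equivalent in the sense of Goussarov and Habiro. The $Y_k$--classes inside a $Y_1$--class turn out to be the orbits of an action on a nilpotent group of homology cylinders, and this action is arithmetic. We also prove that finite type invariants determine the $Y_k$--class of a closed manifold whose homology is parametrized, and that they determine it up to finitely many possibilities otherwise.
\end{abstract}
\maketitle

The theory of Goussarov and Habiro \cite{Go,Ha} compares oriented $3$--manifolds by a sequence of finer and finer equivalence relations. Two manifolds are \emph{$Y_k$--equivalent} if they are related by surgeries along connected graph claspers of degree $k$ or, equivalently, by twists along surfaces with elements of the $k$th term of the lower central series of the Torelli group. Finite type invariants of degree less than $k$ are constant on each class. Deloup and Massuyeau \cite{DM} extended the theory to manifolds with a complex spin structure, and we write $Y_k^c$ for the refined relation.

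The basic problem is to recognize when two given manifolds are equivalent; see \cite[\S 3]{M21} and \cite[\S 10.3]{Oh}. For closed manifolds and $k=1$, it is solved by the linking pairing \cite{Mat} and, in the \spinc{} case, by the linking quadratic function \cite{DM}. Massuyeau \cite{M03} treated $k=2$ with the help of the cohomology rings and the Rochlin function. In higher degrees, the literature concentrates on homology spheres and homology cylinders \cite{Ha,MM,NSS,FMS}, whose $Y_k$--classes form groups. Closed manifolds have no such structure. In this paper, we solve the recognition problem for them in all degrees.

\begin{mainthm}\label{th:algo}
There is an algorithm which, given an integer $k\geq1$ and two closed connected oriented $3$--manifolds, decides whether they are $Y_k$--equivalent. The same holds for \spinc--manifolds and the $Y_k^c$--equivalence.
\end{mainthm}

One also wants to know how much of the $Y_k$--class is seen by finite type invariants. For homology cylinders, the invariants of sufficiently high degree see all of it \cite{M07}. For closed manifolds, it is known that those of degree less than $k$ do not suffice: $\sharp^4(S^1\times S^2)$ and $T^3\sharp(S^1\times S^2)$ are a counterexample for $k=2$ \cite[\S3]{M07}. Following \cite{M10}, we call \emph{parametrization} of $M$ an isomorphism from a fixed Abelian group to $H_1(M)$. Surgeries transport parametrizations, so the theory applies to parametrized manifolds.

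\begin{mainthm}\label{th:fti}
Let $k\geq 1$. The following statements hold for closed connected \spinc--manifolds of dimension $3$, and also without \spinc--structures.
\begin{enumerate}
\item If two parametrized manifolds are not $Y_k^c$--equivalent then, for some prime $p$, they are separated by a finite type invariant with values in $\Z/p$ which is constant on $Y^c_k$--classes.
\item Without parametrization, the manifolds that finite type invariants do not separate from a given one lie in finitely many $Y_k^c$--classes.
\end{enumerate}
\end{mainthm}

\begin{maincor}
Two closed parametrized \spinc--manifolds are $Y_k^c$--equivalent for all $k$ if and only if no finite type invariant separates them.
\end{maincor}

Both theorems rest on a description of the $Y_k$--classes as orbits. Take a Heegaard splitting $M_0=V\cup W$ of large genus. Inserting a homology cylinder between $V$ and $W$ maps a finitely generated nilpotent group $G$ onto the set of $Y_k$--classes of manifolds that are $Y_1$--equivalent to $M_0$. We prove that the fibers are the orbits of a group $Q$ built from the stabilizers of $V$ and $W$ (Theorem \ref{th:orbits}). No stabilization of the splitting is involved. We then show that $Q$ acts, modulo the torsion of $G$, through an arithmetic group (Proposition \ref{prop:arith}). The method applies to the two other families of relations surveyed in \cite{M21}.

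\begin{maincor}\label{cor:other}
For each fixed $k\geq 2$, the $J_k$--equivalence, defined by the Johnson filtration, and the $k$--equivalence of Cochran, Gerges and Orr \cite{CGO} are decidable for closed connected oriented $3$--manifolds.
\end{maincor}

Our model is the classification of links up to link-homotopy by Habegger and Lin \cite{HL}, from whom we borrow the use of stabilizers in a group of cobordisms. Like theirs, our classification is algorithmic. It does not provide a list of classical invariants, and we make no claim about running time. Theorem \ref{th:fti} gives no bound on the degree of the separating invariant, so it does not settle the Goussarov--Habiro conjecture for homology cylinders. Its second part imitates the finiteness theorem of Grunewald, Pickel and Segal for polycyclic groups \cite{GPS}.

Section \ref{sec:prelim} collects what we need from clasper calculus. Section \ref{sec:orbits} describes the classes as orbits and proves arithmeticity. Theorem \ref{th:fti} is proved in Section \ref{sec:fti}. In Section \ref{sec:algo}, we solve the orbit problem with the algorithms of Grunewald and Segal \cite{GS}, and we compute the group $G$ with Habiro's refined Kirby calculus \cite{Ha06}. We end with Corollary \ref{cor:other} and two problems.

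\section{Surgery equivalences and homology cylinders}\label{sec:prelim}

\subsection{Some conventions}

All $3$--manifolds are smooth, compact, connected and oriented. Their boundaries are identified with fixed surfaces, and diffeomorphisms preserve the orientations and these identifications. Homology has integer coefficients. The \emph{rank} of an Abelian group is its minimal number of generators, and $p$ denotes a prime.

Algebraic groups are linear and defined over $\Q$, and \emph{closure} means Zariski closure. A subgroup of $\GL_N(\Z)$ is \emph{arithmetic} if it has finite index in the group of integer points of its closure.

\subsection{Surgery equivalences}

A \emph{local move} is a pair $(X,X')$, where $X$ is a handlebody and $X'$ is $Y_1$--equivalent to $X$. To apply it to $M$ is to embed $X$ in the interior of $M$ and to replace it by $X'$. This amounts to a sequence of $Y$--surgeries, so it induces an isomorphism on $H_1$, compatible with the inclusions of the complement of $X$. Surgery along a connected graph clasper of degree $k$ is a local move, called a \emph{$Y_k$--move}.

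\begin{definition}
A \emph{surgery equivalence of level $k$} is an equivalence relation generated by the diffeomorphisms and by a set of local moves which contains the $Y_k$--moves.
\end{definition}

We fix such a relation $\sim$, the main example being the $Y_k$--equivalence itself. It is compatible with gluing along boundaries. For parametrized manifolds, we require the sequence of moves to carry one parametrization to the other.

Let $\psi:H_1(M)\to H_1(M')$ be induced by a $Y_1$--equivalence of closed manifolds. By \cite[\S 3]{DM}, this equivalence transports \spinc--structures by a bijection which is affine over $\psi$ and respects Chern classes. The image $\sigma'$ of $\sigma$ satisfies
$$\phi_{M',\sigma'}=\phi_{M,\sigma}\circ\psi^\sharp,$$
where $\phi$ is the linking quadratic function and $\psi^\sharp$ is dual to $\psi$. This identity determines $\sigma'$ \cite[Theorem 1]{DM}. Hence the bijection depends only on $\psi$, and we denote it by $\psi_*$. We write $(M,\sigma)\sim(M',\sigma')$ if some equivalence $M\sim M'$ induces a $\psi$ with $\psi_*\sigma=\sigma'$. When $\sim$ is the $Y_k$--equivalence, this is the $Y_k^c$--equivalence.

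An invariant is of \emph{finite type} if, for some $d$, its alternating sum over the subfamilies of any family of $d+1$ disjoint $Y$--graphs vanishes. The least such $d$ is its \emph{degree}.

\subsection{Homology cylinders}\label{subsec:cyl}

Let $F$ be a surface made of a disk and some bands. We use the surface $\Sigma$ of genus $g$ with one boundary component, and the disk $D_n$ with $n$ holes. Set $H=H_1(\Sigma)$. The monoid $\IC(F)$ of \emph{homology cylinders} consists of the manifolds which are $Y_1$--equivalent to $F\times[0,1]$. Set $G(F)=\IC(F)/\!\sim$. Let $G_m(F)$ be the image of the cylinders which are $Y_m$--equivalent to the product, and let $\gr_m=G_m/G_{m+1}$. The following facts are known for the $Y_k$--equivalence, and they pass to its quotient $\sim$.

\begin{itemize}
\item[(C1)] $G(F)$ is a finitely generated nilpotent group, with $[G_i,G_j]\subset G_{i+j}$ and $G_k=1$ \cite{Go,Ha}; see also \cite[\S 3]{M07}.
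\item[(C2)] The group $\gr_m$ is generated by an explicit finite list of connected claspers of degree $m$, each of which lies over the disk and at most $m+2$ bands. Addition in $\gr_m$ is given by the disjoint union of claspers \cite[\S 8.5]{Ha}.
\item[(C3)] For $F=\Sigma$, the group $\gr_m$ has a finite filtration by $\Sp(H)$--submodules whose successive quotients are quotients of finite sums of tensor powers $H^{\otimes j}$, $j\geq0$. This is obtained by filtering the source of the surjective surgery map \cite[\S 2]{FMS} by the number and the type of the legs.
\item[(C4)] A function $G(F)\to\Z/p$ which factors through a homomorphism to a finite $p$--group $\Phi$ is a finite type invariant of homology cylinders. Indeed, the augmentation ideal of $(\Z/p)[\Phi]$ is nilpotent, and the alternating sums over $d$ disjoint $Y$--graphs are mapped to arbitrarily high powers of it as $d$ grows \cite[\S 3]{M07}.
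\end{itemize}

A diffeomorphism $\Sigma\times[0,1]\cong D_{2g}\times[0,1]$ identifies the sets $G(\Sigma)$ and $G(D_{2g})$. The two products differ. However, the subsets $G_m$ correspond and, by (C2), so do the groups $\gr_m$.

\section{The group attached to a Heegaard splitting}\label{sec:orbits}

In this section, we describe the $\sim$--classes of closed manifolds as orbits, and we prove that the acting group is arithmetic.

\subsection{Presentations of closed manifolds}

A \emph{homology cobordism} $c$ from $\Sigma$ to $\Sigma$ is a cobordism whose bottom and top inclusions $i_-$ and $i_+$ are homology isomorphisms. These form a monoid $\mathcal C$, in which $cc'$ has $c'$ on top of $c$. It contains the mapping class group. The formula $\rho(c)=i_-^{-1}i_+$ defines a homomorphism onto $\Sp(H)$ whose kernel is $\IC(\Sigma)$ \cite[\S 3]{M07}. Hence $\Gamma=\mathcal C/\!\sim$ is a group and, with $G=G(\Sigma)$, we have an exact sequence
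$$1\longrightarrow G\longrightarrow\Gamma\stackrel{\rho}{\longrightarrow}\Sp(H)\longrightarrow1.$$

Let $M_0=V\cup W$ be a Heegaard splitting of genus $g$, whose surface is $\Sigma$ capped with a disk. Let $\ell_V,\ell_W\subset H$ be the Lagrangians killed by the two handlebodies, and let $K=H/(\ell_V+\ell_W)=H_1(M_0)$. We assume that
\begin{equation}\label{eq:genus}
g\geq 8\qquad\text{and}\qquad g\geq \operatorname{rank}K+3 .
\end{equation}
After capping $c\in\mathcal C$ with a thickened disk, we can form the manifolds $Vc$, $cW$ and $M(c)=VcW$. If $c\in\IC(\Sigma)$, the inclusion of $\Sigma$ identifies $H_1(M(c))$ with $K$, hence $\Spinc(M(c))$ with $\Spinc(M_0)$.

\begin{lemma}\label{lem:pres}
Any family of disjoint handlebodies in $M(c)$ can be isotoped into the interior of $c$. If a $Y_1$--equivalence from $M_0$ to $M$ induces $\pi:K\to H_1(M)$, there are a $c\in\IC(\Sigma)$ and a diffeomorphism $M(c)\to M$ inducing $\pi$.
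\end{lemma}

\begin{proof}
The handlebodies and the complement of $c$ are regular neighborhoods of graphs, so the first assertion holds by general position. A $Y_1$--equivalence is realized by a sequence of $Y$--surgeries, and we perform each of them inside the cylinder.
\end{proof}

We call such a $c$ a \emph{presentation} of $(M,\pi)$.

\subsection{Equivalence classes as orbits}

Consider the subgroups
$$A=\{a\in\Gamma: Va\sim V\},\qquad B=\{b\in\Gamma: bW\sim W\}.$$
They contain the mapping classes that extend to $V$ and to $W$ respectively. Therefore $\rho(A)$ and $\rho(B)$ are the full stabilizers of $\ell_V$ and $\ell_W$ in $\Sp(H)$ \cite{Bi}. Define
$$Q=\{(a,b)\in A\times B:\rho(a)=\rho(b)\}.$$
This group acts on the set $G$ by $(a,b)\cdot c=acb^{-1}$. It acts on $K$ through $\rho(a)$, hence on $\Spinc(M_0)$. Let $U\subset\Sp(H)$ be the Abelian group of the elements that act trivially on $H/\ell_W$, and so on $\ell_W$. Let $Q_U\subset Q$ be defined by the condition $\rho(a)\in U$.

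\begin{lemma}\label{lem:diffeo}
Let $c,c'\in\IC(\Sigma)$ and let $f:M(c)\to M(c')$ be a diffeomorphism inducing $\psi$ on $K$. Let $\tilde\psi$ be an automorphism of $H/\ell_W$ that lifts $\psi$. Then $c'=acb^{-1}$ in $G$ for some $(a,b)\in Q$ such that $\rho(b)$ induces $\tilde\psi$.
\end{lemma}

\begin{proof}
Let $e:W\to M(c)$ be the restriction of $f^{-1}$ to the top handlebody of $M(c')$. We are free to isotope $e$, since its complement remains diffeomorphic to $Vc'$. By general position, we assume that $e(W)$ lies in the interior of $cW$.

Both $W$ and $cW$ have the homology of a handlebody, with $H_1=H/\ell_W$. The endomorphism of this group induced by $e$ lifts $\psi^{-1}$. The kernel of $H/\ell_W\to K$ is generated by the boundaries of the meridian disks of $V$. Pushing a finger of one handle of $e(W)$ across one of these disks adds that boundary, with either sign, to the class of the handle, and does not affect the other handles. So we can arrange that $e$ induces $\tilde\psi^{-1}$.

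Then $e:W\to cW$ is a homology equivalence. By excision and duality, the complement of $e(W)$ in $cW$ is a homology cobordism between closed surfaces. Drilling an arc between the two capping disks gives a $z\in\mathcal C$ such that
$$zW\cong cW,\qquad Vz\cong Vc',$$
and $\rho(z)$ induces $\tilde\psi^{-1}$ on $H/\ell_W$. In the group $\Gamma$, set $a=c'z^{-1}$ and $b=z^{-1}c$. The two diffeomorphisms show that $a\in A$ and $b\in B$. Finally, $\rho(a)=\rho(b)=\rho(z)^{-1}$ and $acb^{-1}=c'$.
\end{proof}

\begin{theorem}\label{th:orbits}
Let $c,c'\in\IC(\Sigma)$ and let $\psi$ be an automorphism of $K$.
\begin{enumerate}
\item There is an equivalence $M(c)\sim M(c')$ inducing $\psi$ if and only if $c'=q\cdot c$ in $G$ for some $q\in Q$ acting on $K$ by $\psi$.
\item There is an equivalence inducing the identity if and only if $c'\in Q_U\cdot c$.
\end{enumerate}
In particular, $(M(c),\sigma)\sim(M(c'),\sigma')$ if and only if $(c,\sigma)$ and $(c',\sigma')$ lie in the same $Q$--orbit of $G\times\Spinc(M_0)$.
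\end{theorem}

\begin{proof}
If $c'=acb^{-1}$, then $VcW\sim Vacb^{-1}W\sim Vc'W$. This equivalence sends the class of $x\in H$, taken at the bottom of $c$, to that of $\rho(a)x$ at the bottom of $c'$. Since $Q_U$ acts trivially on $K$, both conditions are sufficient.

Conversely, consider a chain of moves from $M(c)$ to $M(c')$ inducing $\psi$, and transport the parametrization of $M(c)$ along it. Each manifold in the chain has a presentation. Any two of its presentations differ by an element of $Q_U$, by Lemma \ref{lem:diffeo} with $\tilde\psi=\mathrm{id}$. Two consecutive manifolds have presentations which are equal in $G$, because the move relating them can be performed inside the cylinder. Thus $Q_U\cdot c$ contains every presentation $c''$ of $(M(c'),\psi)$. This proves (2).

In general, there is a diffeomorphism $M(c'')\to M(c')$ inducing $\psi$. Since $g>\operatorname{rank}K$, any two surjections $\Z^g\to K$ differ by an element of $\GL_g(\Z)$. So $\psi$ lifts to an automorphism of $H/\ell_W$, and Lemma \ref{lem:diffeo} gives (1).
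\end{proof}

\subsection{Arithmeticity}\label{subsec:arith}

Let $\overline G$ be the quotient of $G$ by its finite torsion subgroup, and let $\aug$ denote the augmentation ideal of a group algebra. Let $E$ be the image of $\Z[\overline G]$ in $\Q[\overline G]/\aug^k$. This is a lattice, and $\overline G$ embeds in it by the theorem of Mal'cev, Jennings and Hall (see \cite[\S 2]{M07}). The action of $Q$ on $G$ extends linearly to $E$, which gives a homomorphism
$$\theta:Q\to\GL(E)\times\Sp(H),\qquad \theta(a,b)=\big(x\mapsto (ab^{-1})(bxb^{-1}),\ \rho(a)\big).$$

\begin{proposition}\label{prop:arith}
The group $\theta(Q)$ is arithmetic.
\end{proposition}

We use two classical theorems.
\begin{itemize}
\item \emph{Superrigidity} \cite[Theorem 16.2]{BMS}. Let $\Lambda$ have finite index in $\SL_n(\Z)$, $n\geq3$, or in $\Sp_{2n}(\Z)$, $n\geq2$. Any homomorphism from $\Lambda$ to the rational points of an algebraic group is algebraic on a subgroup of finite index.
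\item \emph{Vanishing} \cite{Bo,Ts}. If $\Lambda$ has finite index in $\Sp_{2g}(\Z)$ and $g\geq 8$, then $H^2(\Lambda;-)$ vanishes on every nontrivial irreducible algebraic representation.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
Set $A_0=A\cap G$, $B_0=B\cap G$ and $Q_0=A_0\times B_0$. The quotient $Q/Q_0$ is the stabilizer $R$ of the pair $(\ell_V,\ell_W)$ in $\Sp(H)$. Let $\bL$, $\bQ_0$ and $\bR$ be the closures of $\theta(Q)$, $\theta(Q_0)$ and $R$.

The group $Q_0$ acts trivially on each $\aug^j/\aug^{j+1}$. So $\bQ_0$ is unipotent, and its dense subgroup $\theta(Q_0)$ has finite index in $\bQ_0(\Z)$. Moreover, $\bR(\Z)=R$. It is therefore enough to show that $\bQ_0$ has finite index in the kernel of $\bL\to\bR$, that is,
\begin{equation}\label{eq:dim}
\dim \bL/\bQ_0\leq\dim\bR .
\end{equation}
Let $\eta:R\to\bL/\bQ_0$ be the homomorphism induced by $\theta$. Its image is dense.

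Let $J=\ell_V\cap\ell_W$, whose rank $r$ is the first Betti number of $M_0$. Choose an orthogonal splitting $H=(J\oplus J^*)\oplus H''$ with $J^*$ isotropic and dual to $J$. The intersections of $\ell_V$ and $\ell_W$ with $H''$ are transverse Lagrangians over $\Q$. It follows that $R$ has a subgroup of finite index of the form $R_u\rtimes(\Delta\times\Delta')$. Here $R_u$ is a lattice in the unipotent radical $\bR_u$ of $\bR$, the group $\Delta=\SL(J)$ acts trivially on $H''$, and $\Delta'$ is commensurable with $\SL_{g-r}(\Z)$. Thus
$$\dim\bR=\dim\bR_u+\dim\SL_r+\dim\SL_{g-r}.$$
The product of the closures of $\eta(R_u)$, $\eta(\Delta)$ and $\eta(\Delta')$ is a closed subgroup of finite index in $\bL/\bQ_0$. So we bound their dimensions separately.

If $\rho(a)$ is unipotent, then $b$ acts unipotently on each $\gr_m\otimes\Q$ by (C3), hence on each $\aug^j/\aug^{j+1}$, and $\theta(a,b)$ is unipotent. So the closure of $\eta(R_u)$ is unipotent, and its dimension is at most the Hirsch length of $R_u$, which is $\dim\bR_u$. Since $g-r\geq3$, superrigidity bounds the dimension of the closure of $\eta(\Delta')$ by $\dim\SL_{g-r}$. The same applies to $\Delta$ if $r\geq3$, and $\Delta$ is trivial if $r\leq1$. The next lemma completes the proof of \eqref{eq:dim}.
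\end{proof}

\begin{lemma}
If $r=2$, the closure $\bT$ of $\eta(\Delta)$ has dimension $3$.
\end{lemma}

\begin{proof}
The group $\Delta=\SL_2(\Z)$ is not superrigid, so we use the larger groups in which it lies. The first step is in the spirit of Hain's relative completion \cite{Hain}.

\emph{Step 1.} Let $\bG$ be the Mal'cev completion of $\overline G$, realized as its closure in $E\otimes\Q$. By superrigidity, the outer action of $\Sp(H)$ on $\bG$ is algebraic on a subgroup $\Lambda$ of finite index. By the Levi decomposition, it lifts to an algebraic action $h$ of $\Sp_{2g}$ on $\bG$. Write the center of $\bG$ as $\bZ\times\bZ'$, where $\bZ$ is fixed by $h$ and $\bZ'$ is a sum of nontrivial irreducible representations.

The whole of $\Gamma$ centralizes $\bZ$. Indeed, $\bZ$ consists of the central elements with finite orbit, so $\Gamma$ acts on it through a finite group. By (C3), the composition factors of this action are algebraic representations of $\Sp_{2g}$, hence trivial.

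Push the extension $\rho^{-1}(\Lambda)$ forward along $G\to\bG(\Q)$. In the resulting group, the elements $\gamma$ that act on $\bG$ as $h(\rho(\gamma))$ form an extension of $\Lambda$ by $(\bZ\times\bZ')(\Q)$. By the vanishing theorem, it splits modulo $\bZ$. We obtain a homomorphism
$$j:\rho^{-1}(\Lambda)\longrightarrow(\bG/\bZ)\rtimes_h\Sp_{2g}$$
which lifts $\rho$ and extends $G\to\bG/\bZ$, and such that $\gamma$ and $j(\gamma)$ act in the same way on $\bG$. By its defining formula, $\theta(a,b)$ is an algebraic function of $(j(a),j(b))$ modulo the multiplications by $\bZ$.

\emph{Step 2.} Let $\bA$ and $\bB$ be the closures of $j(A_0)$ and $j(B_0)$. Choose a Lagrangian complement of $\ell_V$ which is the sum of $J^*$ and a subgroup of $H''$. It defines a copy of $\SL_g(\Z)$ in $\rho(A)$ that contains $\Delta$. On its intersection with $\Lambda$, the rule $\rho(a)\mapsto j(a)$ is a homomorphism to the normalizer of $\bA$ modulo $\bA$. By superrigidity, it is algebraic on a subgroup of finite index. The same holds for $B$.

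So $\Delta$ has a subgroup $\Delta_1$ of finite index such that the closure of the set of pairs $(j(a),j(b))$, with $(a,b)\in Q$ and $\rho(a)\in\Delta_1$, is an extension of $\SL_2$ by $\bA\times\bB$. By Step 1, the closure of $\eta(\Delta_1)$ is then an extension of $\SL_2$ by a subgroup $\bY$ of $\bQ_0\bZ/\bQ_0$. This $\bY$ is a vector group and is central in $\bT$.

\emph{Step 3.} The identity component of $\bT$ is thus $\SL_2\times\bY$, and $\bT/\SL_2$ is a central extension of a finite group by $\bY$. The transfer gives an algebraic surjection $\bT\to\bY$. It kills the dense subgroup $\eta(\Delta)$, because $\SL_2(\Z)$ has finite abelianization. Hence $\bY=0$.
\end{proof}

\section{Finite type invariants}\label{sec:fti}

We now prove Theorem \ref{th:fti}, for any surgery equivalence $\sim$. Characteristic functions of $Y_1$--classes and of $Y_1^c$--classes, parametrized or not, have degree $0$. So we can work inside one such class, and extend invariants by zero outside it.

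\subsection{Parametrized manifolds}

Inside a parametrized $Y_1^c$--class, the \spinc--structure is determined by the underlying parametrized manifold, so we can forget it. Consider two inequivalent parametrized manifolds with presentations $c$ and $c'$.

The group $\Gamma_U=\rho^{-1}(U)$ is finitely generated and nilpotent. Indeed, $U$ is Abelian and acts nilpotently on $H$, hence on each $\gr_m$ by (C3), while $G$ acts trivially on $\gr_m$. Set $A_U=A\cap\Gamma_U$ and $B_U=B\cap\Gamma_U$. The double cosets of $A_U$ and $B_U$ meet $G$ in the orbits of $Q_U$. So Theorem \ref{th:orbits} gives
$$c'\notin A_U\,c\,B_U .$$

Double cosets in a polycyclic group are closed in the profinite topology \cite{LW}. So this non-membership persists in a finite quotient of $\Gamma_U$. That quotient is nilpotent, and each of its subgroups is the product of its Sylow subgroups. Hence the non-membership persists in a finite $p$--group $\Phi$, for some prime $p$.

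Let $\chi:G\to\Z/p$ be the characteristic function of the preimage of the double coset of $c$ in $\Phi$. It is $Q_U$--invariant, so it defines a $\sim$--invariant of parametrized manifolds, which separates $M(c)$ from $M(c')$. It is of finite type by (C4), since any family of $Y$--graphs can be isotoped into a presentation. This proves the first part of Theorem \ref{th:fti}.

\subsection{Manifolds without parametrization}

Let $(M_0,\sigma)$ be the given manifold and let $Q_\sigma$ be the stabilizer of $\sigma$ in $Q$. (Without \spinc--structure, take $Q_\sigma=Q$.) Only finitely many \spinc--structures share the Chern class of $\sigma$ in $K\otimes\Q$. So $Q_\sigma$ has finite index in the stabilizer of that vector, and $\theta(Q_\sigma)$ is arithmetic by Proposition \ref{prop:arith}. Let $\bL_\sigma$ be its closure. By Theorem \ref{th:orbits}, the $\sim$--classes in the $Y_1^c$--class of $(M_0,\sigma)$ are the $Q_\sigma$--orbits in $G$.

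Suppose that no finite type invariant separates $(M(c),\sigma)$ from $(M_0,\sigma)$. Fix a prime power $p^n$. Define $\chi:G\to\Z/p$ by $\chi(x)=1$ if the image of $x$ in $E/p^nE$ lies in the $Q_\sigma$--orbit of $1$, and $\chi(x)=0$ otherwise. This function is $Q_\sigma$--invariant. It factors through the image of $G$ in the units of $E/p^nE$, which is a finite $p$--group. As above, it defines a finite type invariant, so $\chi(c)=\chi(1)=1$. By compactness of $\bL_\sigma(\Z_p)$, the image of $c$ in $E$ lies in $\bL_\sigma(\Z_p)\cdot1$ for every $p$.

By the finiteness theorems of Borel and Serre \cite{BS} (see \cite{GPS} and \cite[Chapter 9]{Se}), the integer vectors which lie in the $\bL_\sigma(\Z_p)$--orbit of a given one for all $p$ form finitely many $\bL_\sigma(\Z)$--orbits. Since $\theta(Q_\sigma)$ has finite index in $\bL_\sigma(\Z)$ and $G\to E$ has finite fibers, $c$ lies in one of finitely many $Q_\sigma$--orbits. This completes the proof of Theorem \ref{th:fti}.

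\section{The algorithm}\label{sec:algo}

Closed manifolds are given by surgery presentations, and \spinc--structures by Chern vectors \cite[\S 2.2]{DM}. Diffeomorphisms and $Y_k$--equivalences can be enumerated, using triangulations and their subdivisions. So we can find \emph{by search} any of them that is known to exist. We use freely the algorithms of \cite{BCRS} for polycyclic-by-finite groups: membership, presentations of subgroups, preimages, intersections, torsion subgroup and Hirsch length.

We say that $G(F)$ is \emph{known} if we have a finite presentation of it, explicit cylinders representing the generators, and a procedure that writes any cylinder as a word. Theorem \ref{th:algo} follows from Propositions \ref{prop:orbit} and \ref{prop:known} below.

\subsection{The orbit problem}

An arithmetic group $\Lambda\subset\bL(\Z)$ is \emph{explicitly given} if we have equations for $\bL$, a bound for the index of $\Lambda$ and a membership test for $\Lambda$. For such a group, Grunewald and Segal \cite{GS} give two algorithms. Algorithm A decides whether two rational vectors of an explicit algebraic representation lie in the same $\Lambda$--orbit. Algorithm B computes generators of $\Lambda$.

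\begin{proposition}\label{prop:orbit}
There is an algorithm which, given a procedure that makes $G(\Sigma)$ known in every genus, decides the relation $\sim$ for closed manifolds and for closed \spinc--manifolds.
\end{proposition}

\begin{proof}
Let $(M_0,\sigma)$ and $(M',\sigma')$ be given. Construct a Heegaard splitting of $M_0$ that satisfies \eqref{eq:genus}. Matveev's theorem \cite{Mat} decides whether $M'$ is $Y_1$--equivalent to $M_0$. If it is, we find by search a $c'\in\IC(\Sigma)$ with $M(c')\cong M'$, and we regard $\sigma'$ as an element of $\Spinc(M_0)$. The bijections $\psi_*$ needed here and below are computable: the linking quadratic function is given by an explicit formula \cite[\S 2.3]{DM}, and it is determined by the Chern class and finitely many values. We must decide whether $(c',\sigma')\in Q\cdot(1,\sigma)$.

\emph{Step 1: generators of $Q$.} Write $V=D_g\times[0,1]$ with $D_g\times1\subset\Sigma$. Extension by a product defines a homomorphism $\iota:G(D_g)\to G$ such that $V\iota(y)\cong y$. For $x\in\IC(\Sigma)$, let $x'$ be the manifold $Vx$ regarded as a homology cylinder over $D_g$. Then $x\,\iota(x')^{-1}\in A_0$. Let $A_1$ be generated by these elements, where $x$ runs over the lists (C2) for $m<k$.

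We claim that $A_1=A_0$. Let $a\in A_0\cap G_m$. By (C2), we have $a=a_1\iota(y)w$ with $a_1\in A_1$, $y\in G_m(D_g)$ and $w\in G_{m+1}$. Then $y\cong V\iota(y)\sim Vw^{-1}$, so $y\in G_{m+1}(D_g)$. Hence $a_1^{-1}a\in A_0\cap G_{m+1}$, and the claim follows by induction.

Generators of $B_0$ are found in the same way. Algorithm B gives generators of $R$. By search, we lift each of them to a mapping class that extends to $V$ and to another that extends to $W$. Together with those of $Q_0$, these pairs generate $Q$.

\emph{Step 2: linearization.} Find an integer $e\geq 1$ which kills the torsion of $K$ and such that the subgroup $G^e$ generated by the $e$th powers is torsion-free. The group $Q$ acts on the finite set $\Omega=G/G^e\times\Spinc(M_0)/eK$. The map
$$G\times\Spinc(M_0)\longrightarrow (E\otimes\Q)\oplus(K\otimes\Q)\oplus\Q[\Omega],$$
given by the embedding of $\overline G$, the Chern class and the projection to $\Omega$, is injective and equivariant. Let $\theta^+$ be the product of $\theta$ with the action on $\Omega$. By Proposition \ref{prop:arith}, the group $\Lambda=\theta^+(Q)$ has finite index in $\bL(\Z)\times\mathrm{Sym}(\Omega)$.

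\emph{Step 3: $\Lambda$ is explicitly given.} Equations for $\bL$ are computed from the generators of $\theta(Q)$ by \cite{DJK}. Given $\lambda\in\bL(\Z)\times\mathrm{Sym}(\Omega)$, find a word $q$ in the generators of $Q$ with the same image in $R$. Then $\lambda\in\Lambda$ if and only if $\theta^+(q)^{-1}\lambda\in\theta^+(Q_0)$. This is decidable, since $\theta^+(Q_0)$ is a finitely generated subgroup of the product of $\mathrm{Sym}(\Omega)$ with the unitriangular group of the $\aug$--adic filtration of $E$. Algorithm B gives generators of $\bL(\Z)$. With the membership test, we then enumerate the cosets of $\Lambda$ and obtain its index.

Algorithm A now decides the question. Without \spinc--structures, omit the corresponding factors.
\end{proof}

\subsection{Computing the group of homology cylinders}

In this subsection, $\sim$ is the $Y_k$--equivalence and $k\geq 2$; for $k=1$, the group $G$ is trivial.

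\begin{proposition}\label{prop:known}
There is an algorithm which, given $k$ and $g$, makes $G(\Sigma)$ and $G(D_{2g})$ known.
\end{proposition}

The main point is to certify that two homology cylinders over $D_n$ are \emph{not} equivalent. We do it by constructing invariants from a Kirby calculus, a use of \cite{Ha06} that Habiro anticipates there for homology spheres.

\subsubsection{A Kirby calculus}

Let $\mathcal T_m$ be the monoid of string links with $n+m$ strands whose linking numbers all vanish. Given $\beta\in\mathcal T_m$ and $\varepsilon\in\{\pm1\}^m$, close the last $m$ strands to a link $L$ with framings $\varepsilon$. Give the string link $T$ formed by the first $n$ strands the framing $0$. The exterior of $T$ in the cube surgered along $L$ is a homology cylinder $[\beta,\varepsilon]$ over $D_n$.

Every homology cylinder arises in this way. Indeed, it is the exterior of a framed string link with zero linking matrix in a homology cube. That cube is obtained by surgery along an \emph{admissible} link, that is, one with framings $\pm1$ and zero linking numbers. Sliding the strands over this link kills their linking numbers with it.

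Consider the following moves on the pair $(T,L)$.
\begin{itemize}
\item[(a)] Add to $L$ a split unknot with framing $\pm1$.
\item[(b)] \emph{Band-slide}: slide a component of $T\cup L$ twice over another component, belonging to $L$, with opposite signs and along disjoint bands.
\item[(c)] Take a knot having zero linking number with all components of $T\cup L$. Add to $L$ this knot and its $0$--framed parallel, with framings $+1$ and $-1$.
\end{itemize}
They preserve the homology cylinder. Habiro's theorem \cite[Theorem 1.1]{Ha06} states that two admissible links in $S^3$ with diffeomorphic surgeries are related by isotopies and by the moves (a), (b) and their inverses. He extends it there to knots in homology spheres. We need a version for string links.

\begin{lemma}\label{lem:kirby}
Two pairs $(T,L)$ and $(T',L')$ that give diffeomorphic homology cylinders are related by isotopies and by the moves {\rm(a), (b), (c)} and their inverses.
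\end{lemma}

\begin{proof}
Identify the two surgered cubes, so that $T=T'$ in them. Let $C$ be the framed link dual to $L'$, along which surgery gives back the standard cube. It is admissible and has zero linking numbers with $T'$. Isotope $C$ into the exterior of $T\cup L$, and slide it over $L$ until its linking numbers with $L$ vanish. Let $C'$ be its $0$--framed parallel, with the opposite framings. Then $(T,L\cup C\cup C')$ is obtained from $(T,L)$ by moves (c). Surgery along the admissible link $L\cup C$ gives the standard cube, and it carries $T\cup C'$ to $T'\cup L'$.

By Habiro's theorem, $L\cup C$ can be reduced to the empty link. We perform this reduction in the presence of $T\cup C'$. Isotopies are ambient, and bands miss $T\cup C'$ by general position. When an unknot is to be deleted, its spanning disk meets each component of $T\cup C'$ algebraically zero times, and band-slides over the unknot remove these intersections. We end with a framed tangle that is the image of $T'\cup L'$ under a diffeomorphism of the cube fixing the boundary. By Cerf's theorem \cite{Ce}, it is isotopic to $T'\cup L'$.
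\end{proof}

To recover $\beta$ from $(T,L)$, one orders and orients $L$ and joins each component to the boundary by an arc. We add two kinds of moves.
\begin{itemize}
\item[(d)] Exchange two consecutive components, reverse one, or replace one arc by another arc disjoint from all of them.
\item[(e)] For a $Y_k$--move $(X,X')$, embed $X$ away from $T$, $L$ and the arcs, and add to $L$ a fixed $\pm1$--framed boundary link $L_X\subset X$ whose surgery gives $X'$.
\end{itemize}
There are finitely many $Y_k$--moves $(X,X')$. The link $L_X$ exists, and so can be found by search. Indeed, since $k\geq2$, the manifold $X'$ is obtained from $X$ by a twist with a product of commutators in a Torelli group \cite{Ha,M07}, and such a product is a product of separating Dehn twists \cite{Jo}. By Lemma \ref{lem:kirby} and general position, a function of $(\beta,\varepsilon)$ is a $Y_k$--invariant of $[\beta,\varepsilon]$ if and only if it is invariant under (a)--(e).

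\subsubsection{Tables}

For given $p$ and $t$ and a given number of strands, one can list the Vassiliev invariants of string links of order at most $t$ with values in $\Z/p$, and evaluate them on any diagram. This is Stanford's algorithm \cite{St96}, a string link being a spatial graph with one rigid vertex; see \cite{St02} for computations with string links.

A \emph{table} consists of a prime $p$, two integers $N$ and $t$ and, for each $m\leq N$ and $\varepsilon\in\{\pm1\}^m$, such an invariant $v_\varepsilon$ of string links with $n+m$ strands. Tables can be enumerated. A table defines, for all $m$, the function
$$f(\beta,\varepsilon)=\sum_{I\subset\{1,\dots,m\},\ |I|\leq N}v_{\varepsilon|I}(\beta|I),$$
where $\beta|I$ retains $T$ and the strands of $L$ indexed by $I$. The table is \emph{valid} if $f$ is invariant under (a)--(e).

\begin{lemma}\label{lem:valid}
One can decide whether a table is valid.
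\end{lemma}

\begin{proof}
Each move involves at most two of the components already present in $L$. Call the others \emph{passive}. Deleting passive components commutes with the move. Group the terms of the variation of $f$ according to the set of passive components that they retain; this set has at most $N$ elements. By M\"obius inversion, each group is an alternating sum of variations of $f$ under moves with at most $N$ passive components. So it suffices to test the moves with $m\leq N+2$.

Fix $m$. A move takes place in a regular neighborhood of the graph formed by $T$, $L$, the arcs and some auxiliary pieces: the bands in (b), the knot in (c), the new arc in (d), a spine of $X$ in (e). Join the last pieces to the boundary if necessary, and slide all the ends of edges to the boundary. The neighborhood becomes that of a framed string link $\tau$, made of the strands of $\beta$ and a bounded number of additional strands. The two sides of the move are then $u(\tau)$ and $u'(\tau)$, where $u$ and $u'$ insert fixed tangles in this neighborhood. Finitely many pairs $(u,u')$ suffice, and they can be listed. For each pair, $\tau$ ranges over the monoid $\mathcal P$ defined by the vanishing of the linking numbers and framings of the strands of $\beta$, together with the additional strand in case (c).

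Set $\delta(\tau)=f(u(\tau))-f(u'(\tau))$. A crossing change or a change of framing in $\tau$ induces a set of crossing changes in $u(\tau)$ and $u'(\tau)$, at the same place. So $\delta$ is invariant under $C_{t+1}$--equivalence, and it vanishes on all products of $t+1$ factors $(\tau_i-1)$. By \cite[\S 5]{Ha}, the quotient $\mathcal P/C_{t+1}$ is a group with an explicit finite set of generators: simple tree claspers, and the allowed clasps and framing twists. Hence $\delta$ vanishes identically if and only if it vanishes on the words of length at most $t$ in these generators. This is a finite check.
\end{proof}

\begin{lemma}\label{lem:complete}
Any two distinct elements of $G(D_n)$ are separated by a valid table.
\end{lemma}

\begin{proof}
A finitely generated nilpotent group embeds in the product of its finite quotients of prime power order. So, by (C4), the two elements are separated by a function $\chi:G(D_n)\to\Z/p$ of finite degree $d$. Set $\chi_\varepsilon(\beta)=\chi([\beta,\varepsilon])$. We show that these functions come from a table, which is then valid.

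For $j\geq2$, a $C_j$--move on $\beta$ is a $Y_{j-1}$--move on $[\beta,\varepsilon]$. So $\chi_\varepsilon$ factors through the group $\mathcal T_m/C_{k+1}$. Each element of $\mathcal T_m$ is obtained from the trivial string link by $C_2$--moves (see \cite{MN,Ha}). Therefore
\begin{equation}\label{eq:poly}
\chi_\varepsilon\big((\beta_0-1)\cdots(\beta_d-1)\big)=0\qquad\text{for all }\beta_0,\dots,\beta_d\in\mathcal T_m .
\end{equation}
It follows that $\chi_\varepsilon$ factors through a finite $p$--group. Now $\mathcal T_m/C_{k+1}$ is a subgroup of the finitely generated nilpotent group of all string links modulo $C_{k+1}$, and the pro-$p$ topology of such a group induces that of each subgroup. So $\chi_\varepsilon$ extends to a function on all string links which factors through a finite $p$--quotient of this group. The extension is a Vassiliev invariant, by the analogue of (C4) for string links \cite[Proposition 6.10]{Ha}. We denote it by $\chi_\varepsilon$ too, and we define the Vassiliev invariants
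$$v_\varepsilon(\beta)=\sum_{I\subset\{1,\dots,m\}}(-1)^{m-|I|}\chi_{\varepsilon|I}(\beta|I).$$
By M\"obius inversion, $\chi_\varepsilon(\beta)=\sum_I v_{\varepsilon|I}(\beta|I)$.

It remains to see that $v_\varepsilon$ vanishes on $\mathcal T_m$ when $m>N:=d(k+1)$. This is the usual comparison with Ohtsuki's filtration \cite{GGP}, and it goes as follows. Modulo $C_{k+1}$, we have $\beta=\beta_1\cdots\beta_s$, where each $\beta_i\in\mathcal T_m$ involves at most $k+1$ strands, the other strands being vertical and behind these. Expand $\prod_i(1+(\beta_i-1))$. By \eqref{eq:poly}, $v_\varepsilon$ kills the terms with more than $d$ factors $(\beta_i-1)$. In any other term, some strand of $L$ is involved in no factor. It closes to a split $\pm1$--framed unknot, whose deletion does not change the manifold. So the summands of $v_\varepsilon$ cancel in pairs on this term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:known}]
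Given two homology cylinders over $D_{2g}$, search simultaneously for a $Y_k$--equivalence between them and for a valid table that separates them. By Lemmas \ref{lem:valid} and \ref{lem:complete}, exactly one of these searches terminates. So equality is decidable in $G(D_{2g})$, which is the same set as $G(\Sigma)$.

Let $G$ be either group. It is generated by the lists (C2). Representatives of inverses, and words representing given cylinders, are found by search. The Hirsch length of $G$ is computable, because $\gr_m\otimes\Q$ is the space of connected Jacobi diagrams of degree $m$ with legs colored by $H\otimes\Q$ \cite[Theorem 1.2]{HM}.

Enumerate the relations that hold among the generators. Let $\widetilde G_i$ be the quotient of the free nilpotent group of class $k-1$ by the first $i$ of them. The surjection $\widetilde G_i\to G$ is an isomorphism for large $i$. It is an isomorphism exactly when the two groups have the same Hirsch length and it is injective on the finite torsion subgroup of $\widetilde G_i$. Both conditions are decidable, so we can detect such an $i$.
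\end{proof}

This completes the proof of Theorem \ref{th:algo}.

\subsection{Applications and problems}

\subsubsection{Other surgery equivalences}

Let $\sim$ be again any surgery equivalence of level $k$. For $I\subset\{1,\dots,n\}$, let $D_I\subset D_n$ be the union of the disk and of the bands indexed by $I$. Filling the other holes with $2$--handles defines a homomorphism $f_I:G(D_n)\to G(D_I)$.

\begin{lemma}\label{lem:brunnian}
If $f_I(x)=1$ for all $I$ with $|I|\leq k+1$, then $x=1$.
\end{lemma}

\begin{proof}
Let $p_I$ be $f_I$ followed by the extension to $D_n$ by a product. Then $p_Ip_{I'}=p_{I\cap I'}$. On $\gr_m$, set $e_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}p_{I'}$. The sum of all the $e_I$ is the identity, and $e_Ip_{I'}=0$ unless $I\subset I'$. For $m<k$, each generator in (C2) is fixed by some $p_{I'}$ with $|I'|\leq k+1$. So the identity of $\gr_m$ is a combination of the $p_I$ with $|I|\leq k+1$. Thus $x\in G_m$ implies $x\in G_{m+1}$, and $x=1$.
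\end{proof}

\begin{theorem}\label{th:general}
Every surgery equivalence is decidable for closed manifolds and for closed \spinc--manifolds.
\end{theorem}

\begin{proof}
Let $\mathcal K_n$ be the kernel of $\IC(D_n)/Y_k\to G(D_n)$. Fix an even $n_0\geq k+1$. The group $\mathcal K_{n_0}$ is finitely generated, and we build a finite set of generators into the algorithm. For $2g\geq n_0$, Lemma \ref{lem:brunnian} shows that $\mathcal K_{2g}$ is the intersection of the preimages of $\mathcal K_{n_0}$ under the hole-filling maps with $|I|=n_0$.

By Proposition \ref{prop:known}, we can therefore compute $\mathcal K_{2g}$, and elements of it which generate its associated graded group for the $Y$--filtration. By the last paragraph of \S\ref{subsec:cyl}, the same elements generate the kernel of $\IC(\Sigma)/Y_k\to G(\Sigma)$. So $G(\Sigma)$ is known in all large genera, which is all that the proof of Proposition \ref{prop:orbit} uses.
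\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
Both relations are implied by the $Y_k$--equivalence \cite[\S 2]{M21}, so it suffices to see that they are generated by local moves. A twist along a surface with one boundary component is a local move in the thickened surface.

The $k$--equivalence is generated by $\pm1$--surgeries along knots which lie in the $k$th term of the lower central series of $\pi_1(M)$ \cite[Proposition 2.3]{CGO}. Put such a knot in a Heegaard handlebody $X$. Pushing it across the other handlebody changes its class in $\pi_1(X)$ by any element of the kernel of the surjection $\pi_1(X)\to\pi_1(M)$. So we can assume that it lies in the $k$th term of the lower central series of $\pi_1(X)$. It then bounds a surface in $X$, and the surgery is a local move.
\end{proof}

In contrast with Theorem \ref{th:algo}, we do not claim that the algorithms of Corollary \ref{cor:other} are uniform in $k$.

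\subsubsection{Problems}

The degree of the invariant constructed in Section \ref{sec:fti} depends on a finite quotient, over which we have no control.

\begin{problem}
Bound the degree of the separating invariant in the first part of Theorem \ref{th:fti} in terms of $k$ and of surgery presentations of the two manifolds.
\end{problem}

In the second part, the number of classes is bounded by means of the Galois cohomology and the class numbers of a stabilizer in $\bL_\sigma$.

\begin{problem}
Determine for which closed \spinc--manifolds finite type invariants single out one $Y_k^c$--class without the help of a parametrization.
\end{problem}

\end{document}
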